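\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{conventions}{Conventions}

\DeclareMathOperator{\des}{Des}
\DeclareMathOperator{\maj}{maj}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\square}
\newcommand{\fr}{\mathsf{F}}
\newcommand{\bl}{\mathsf{B}}


\begin{document}
\title{Extending the Wilf-equivalence of 1423 and 2413\\ to all permutations and words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom gave a bijection from $S_n(1423)$ to $S_n(2413)$ that preserves the descent set and several other statistics. We show that the equivalence of these patterns is not confined to the permutations avoiding them. The set of values that end an occurrence of $1423$ and the set of values that end an occurrence of $2413$ are equidistributed on all of $S_n$, jointly with descent tops, ascent tops and other statistics. So the patterns remain equivalent if we forbid only the occurrences that end in an arbitrary set $X$ of values. For $X=\{1,\ldots,k\}$ we give a bijection that preserves the Cartesian tree, the steps, and the positions of $k,\ldots,n$; the case $k=n-1$ strengthens Bloom's theorem. Both results hold for words. Finally, we determine exactly the sets $X$ for which the major index, the descent set, or the Cartesian tree of a permutation can be preserved.
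\end{abstract}

\section{Introduction}

A \emph{word} is a finite sequence $w=w_1\ldots w_n$ of positive integers, and a \emph{factor} of $w$ is a subsequence occupying consecutive positions. We write $[i,j]=\{i,i+1,\ldots,j\}$, which is empty if $i>j$, and regard $S_n$ as the set of words that use each letter of $[1,n]$ once. As usual, $S_n(\tau)$ consists of the permutations in $S_n$ with no subsequence order isomorphic to the pattern $\tau$. Two patterns are \emph{Wilf-equivalent} if these sets have equal size for every $n$. If $w_i>w_{i+1}$ then $i$ is a \emph{descent}, with \emph{top} $w_i$ and \emph{bottom} $w_{i+1}$. If $w_i<w_{i+1}$ then $i$ is an \emph{ascent}, with bottom $w_i$ and top $w_{i+1}$. The set of descents is $\des w$, and their sum is the \emph{major index} $\maj w$.

Stankova~\cite{Stankova} proved that $1423$ and $2413$ are Wilf-equivalent, and Dokos et al.~\cite{Dokos} conjectured that the equivalence respects the major index. Bloom~\cite{Bloom} proved this by a bijection $S_n(1423)\to S_n(2413)$ that fixes the common elements of the two sets and preserves the positions of the descents, of the right-to-left maxima, of the steps (defined below), and of $n$ and $n-1$. Burstein~\cite{Burstein} later conjectured refinements that record values in place of positions. For our two patterns they say, up to symmetry, that the descent tops are equidistributed, and that so is the pair formed by the ascent tops and ascent bottoms. Zhou, Zang and Yan~\cite{ZZY} proved these conjectures with bijections that preserve five set-valued statistics. Burstein's conjectures for other patterns of length 4 are treated in~\cite{DLZ,ZZ}.

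All of these results concern permutations with no occurrence of the pattern. In this paper we remove that restriction, and we also allow repeated letters. Call a subsequence $abcd$ of a word an \emph{occurrence}
\[
\text{of \emph{type I} if } a\le c<d\le b,\qquad\qquad \text{of \emph{type II} if } c\le a<d\le b.
\]
In a permutation these are exactly the occurrences of $1423$ and of $2413$. In a word, type I comprises the patterns $1423,1323,1312,1212$, and type II comprises $2413,2313,1312,1212$. Let $E_1(w)$ be the set of last letters $d$ of the occurrences of type I in $w$, and define $E_2(w)$ likewise for type II. For a set $X$ of positive integers put
\[
\A(X)=\{w \mid E_1(w)\cap X=\emptyset\},\qquad \B(X)=\{w\mid E_2(w)\cap X=\emptyset\},
\]
and let $\A_n(X)$ and $\B_n(X)$ be the intersections of these sets with $S_n$. For $\pi\in S_n$ we have $E_j(\pi)\subseteq[3,n-1]$. In particular $\A_n([1,n-1])=S_n(1423)$ and $\B_n([1,n-1])=S_n(2413)$. Patterns with restricted values fall within the framework of Kitaev and Remmel~\cite{KR}, and $|E_j(\pi)|$ is a positional marked pattern statistic in the sense of Thamrongpairoj and Remmel~\cite{TR}.

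We need two more statistics. The \emph{shape} of $w$ records, for every interval of positions, the positions at which $w$ attains its maximum on that interval. For a permutation this is the same information as its unlabelled Cartesian (decreasing binary) tree. The shape determines the descent set and the positions of the right-to-left and left-to-right maxima. Next, order the positions of $w$ by setting $i\succ j$ if $w_i>w_j$, or if $w_i=w_j$ and $i<j$. A \emph{step} is an index $i$ such that $i+1$ is immediately below $i$ in this order. For a permutation this is Bloom's condition $\pi_{i+1}=\pi_i-1$.

In Section~2 we construct a bijection on all words that carries $E_1$ to $E_2$. It shows that $|\A_n(X)|=|\B_n(X)|$ for every $X$. We also construct a bijection $\A([1,k])\to\B([1,k])$ that preserves the shape and the steps. In Section~3 we find all $X$ for which the major index is equidistributed on $\A_n(X)$ and $\B_n(X)$. The proofs do not assume any of the results quoted above.

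\section{The Bijections}

We first state the main theorem and deduce two corollaries. Call a set $X\subseteq\{3,4,\ldots\}$ \emph{tame} if, for each $e\in X$, the set $X\cap[3,e-2]$ is either empty or all of $[3,e-2]$. Thus the tame sets are $\{3,4,\ldots\}$ itself and its subsets of the forms
\[
\emptyset,\qquad \{e\},\qquad \{e-1,e\},\qquad [3,e],\qquad [3,e]\setminus\{e-1\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For every $k\geq 1$ there is an explicit bijection $\Psi_k:\A([1,k])\to\B([1,k])$ that preserves the length, the set of letters used, the shape, the steps, and the positions of each letter $\geq k$. It fixes every word that lies in both sets.
\item[(b)] There is an explicit bijection $\Phi$ on the set of all words such that $\Phi(w)$ is a rearrangement of $w$ and
\[E_2(\Phi(w))=E_1(w).\]
It preserves the multisets of descent tops, of ascent tops and of ascent bottoms, the set of values of the right-to-left maxima, and the last letter. On permutations it also preserves the set of values $\pi_i$ at steps $i$. It fixes every word with $E_1(w)=E_2(w)$.
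\item[(c)] Let $X\subseteq\{3,4,\ldots\}$, and let $f$ be the major index, the descent set, or the shape. Then $f$ is equidistributed on $\A_n(X)$ and $\B_n(X)$ for all $n$ if and only if $X$ is tame.
\end{enumerate}
\end{theorem}

The restriction of $\Psi_{n-1}$ to $S_n$ has every property in the main theorem of~\cite{Bloom}, and it preserves the shape as well. The case $E_1(w)=\emptyset$ of (b) contains the conjectures of Burstein stated above. Part (c) shows that (a) and (b) cannot be merged. Indeed, its proof for $X=\{4,5,6\}$ shows that no bijection on $S_7$ carrying $E_1$ to $E_2$ preserves the major index.

\begin{corollary}\label{cor:2314}
There is a bijection on $S_n$ that carries the set of first letters of occurrences of $2314$ to the set of first letters of occurrences of $2413$. It preserves descent bottoms, ascent bottoms, ascent tops, and the values of the left-to-right minima. Moreover, for each $k\in[1,n]$, the permutations in which no $2314$ begins with a letter $\geq k$ are in bijection with those in which no $2413$ does. This bijection preserves the steps, the position of the minimum in every interval, and the positions of $1,\ldots,k$.
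\end{corollary}

\begin{corollary}\label{cor:count}
The statistics $|E_1|$ and $|E_2|$ are equidistributed on $S_n$, jointly with the number of descents. Also, equally many permutations in $S_n$ with a given set of descent tops avoid $\{14235,15234\}$ as avoid $\{24135,25134\}$.
\end{corollary}

\begin{proof}[Proof of the corollaries]
Reverse-complement moves the letter $v$ in position $i$ to the letter $n+1-v$ in position $n+1-i$. It sends $1423$ to $2314$, fixes $2413$, and turns the last letter of an occurrence into the first. Conjugating $\Phi$ and $\Psi_{n+1-k}$ by it gives Corollary~\ref{cor:2314}. The first claim of Corollary~\ref{cor:count} is immediate from (b). The two classes in the second claim consist of the permutations in which every element of $E_1$, respectively $E_2$, is the value of a right-to-left maximum. So (b) applies again.
\end{proof}

Here is the plan. For (a) we replace the letters greater than $k$ by a single symbol and decompose the resulting word at its right end. For (b) we fix $X$ and build a word from its largest letter down. We show that the available choices are the same for $\A(X)$ as for $\B(X)$, and then combine the bijections obtained for the various $X$. Both constructions finish with the following standard device; see Gordon~\cite{Gordon}.

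\begin{lemma}\label{lem:cancel}
Let $A'\subseteq A$ and $B'\subseteq B$ be finite sets, and let $f:A\to B$ and $g:A'\to B'$ be bijections. Send $w\in A\setminus A'$ to the first term of $f(w),\,fg^{-1}f(w),\,fg^{-1}fg^{-1}f(w),\ldots$ that is not in $B'$. This is a bijection $A\setminus A'\to B\setminus B'$, and it preserves every statistic preserved by both $f$ and $g$.
\end{lemma}

\begin{proof}
View $f$ and $g$ as matchings on the disjoint union of $A$ and $B$. Together they form paths and cycles. Each path begins and ends with an edge of $f$, so it has one end in $A$ and one in $B$. These ends are exactly the elements of $A\setminus A'$ and $B\setminus B'$.
\end{proof}

Taking $g$ to be the identity on $A\cap B$, we can modify any bijection $f:A\to B$ so that it fixes $A\cap B$, without losing any preserved statistic.

\medskip
We now construct $\Psi_k$. The three cases of the recursion, and the idea of inflating one word by another, are adapted from Bloom~\cite{Bloom}. We apply them to a larger family of objects and follow a finer invariant.

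\begin{definitions}
A \emph{starred word} may contain, besides its \emph{finite} letters, any number of copies of a letter $*$ that exceeds all of them. Starred words are considered up to order preserving relabelling of the finite letters. Let $\A^*$ (respectively, $\B^*$) be the set of starred words with no occurrence of type I (respectively, II) whose last letter is finite.

The \emph{profile} of a starred word $w$ consists of its length, its shape, its number of distinct finite letters, the positions of the stars, the positions of the largest finite letter, and the steps $i$ with $w_i$ finite. The \emph{tail} of $w$ is its longest weakly decreasing suffix without stars. A \emph{tail step} is a step whose position lies in the tail.
\end{definitions}

The profile determines the length of the tail. Only the last letter of an occurrence $abcd$ can lie in the tail, since $c<d$. Also, if positions $i$ and $i+1$ lie in the tail, then
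\begin{equation}\label{eq:witness}
i\text{ is not a step}\iff\text{some letter $\ell$ before the tail satisfies } w_{i+1}\le \ell<w_i.
\end{equation}
We call such a letter $\ell$ a \emph{witness} for the pair $w_iw_{i+1}$. In particular, a tail without steps is strictly decreasing.

\begin{definition}
Let $x=urp$ and $y=vq$ be starred words with the indicated factorizations, where $r$ is a single letter. The pair $(x,y)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] The suffix $rp$ lies in the tail of $x$ and contains no step of $x$. The word $u$ is empty or ends in a letter $\geq r$.
\item[(ii)] The word $y$ has no stars, and $v$ is nonempty and contains the largest letter of $y$. The suffix $q$ lies in the tail of $y$ and contains no step of $y$.
\end{enumerate}
The letters of $x$ smaller than $r$ are called \emph{low}. For an admissible pair define
\[
J_1(x,y)=u\,v\,r\,p\,q\qquad\text{and}\qquad J_2(x,y)=u\,v\,r\,q\,p.
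\]
In $J_1$ the letters of $y$ are placed below all letters of $x$. In $J_2$ they are placed below $r$ and above all low letters.
\end{definition}

Admissibility depends only on $|u|$, $|v|$ and the profiles of $x$ and $y$. Let $\mathcal{C}$ be the set of starred words that have no tail step and whose tail is immediately preceded by a finite letter.

\begin{lemma}\label{lem:join}
The map $J_1$ is a bijection from the admissible pairs with $x,y\in\A^*$ onto $\A^*\cap\mathcal{C}$. The map $J_2$ is a bijection from the admissible pairs with $x,y\in\B^*$ onto $\B^*\cap\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be admissible. In both $J_1(x,y)$ and $J_2(x,y)$ the tail begins at $r$. Adjacent letters of the tail that are also adjacent in $x$ or $y$ keep their witnesses. The letter $\max v$ is a witness for the pair ending at the first letter of $q$. If $p$ is nonempty then by (i) some low letter of $u$ is at least the first letter of $p$, and it is a witness for the pair ending there. So both words lie in $\mathcal C$.

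Next consider an occurrence $abcd$ with $d$ finite. Its letters $a,b,c$ lie in $uv$. Suppose that it has type I and lies in $J_1(x,y)$. If $c$ is in $u$, then $d>c$ puts the whole occurrence in $x$. If $c$ is in $v$, then $a\le c$ puts $a$, and hence $b$, in $v$. Then $d\le b$ puts the whole occurrence in $y$.

Suppose instead that it has type II and lies in $J_2(x,y)$. If $a$ is in $v$, so are $b$ and $c$, and $a<d\le b$ puts the whole occurrence in $y$. If $a$ is in $u$ and $c$ is in $v$, then $c\le a$ forces $a\geq r\geq d$, which is impossible. If $a$ and $c$ are in $u$, then either the occurrence lies in $x$ or $d$ comes from $y$. In the latter case $b\geq r>d$, so $abcr$ is an occurrence of type II in $x$. Hence both maps have the stated codomains.

Now let $w\in\mathcal C$, and write $w=uvrt$, where $rt$ is the tail and $v$ is the maximal factor of letters smaller than $r$ that ends just before the tail. Then $v$ is nonempty, and any preimage of $w$ must have these $u$, $v$ and $r$. If $a<r$ is a letter of $u$, $b$ is the last letter of $u$, and $c$ is a letter of $v$, then $abcr$ is a subsequence with $a,c<r\le b$.

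If $w\in\A^*$, it follows that all letters of $u$ exceed all letters of $v$. Write $t=pq$, where $p$ consists of the letters greater than $\max v$. By (ii) this is the only possible choice. Then $y=vq$ lies below $x=urp$. Witnesses for pairs in $rp$ must lie in $u$, and those for pairs in $q$ must lie in $v$. So $(x,y)$ is admissible and $w=J_1(x,y)$.

If $w\in\B^*$, it follows that the letters of $u$ smaller than $r$ lie below all letters of $v$. Write $t=qp$, where $p$ consists of the letters that are less than or equal to one of these letters of $u$. By (i) this is the only possible choice, and $x=urp$ has no step at $r$. The letters of $y=vq$ lie between the low letters and $r$. Witnesses for pairs in $p$ must lie in $u$, and those for pairs in $rq$ must lie in $v$. In particular $v$ contains $\max y$. So $(x,y)$ is admissible and $w=J_2(x,y)$.

In both cases $x$ and $y$ are subsequences of $w$, so they lie in the same set $\A^*$ or $\B^*$.
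\end{proof}

\begin{lemma}\label{lem:profile}
The words $J_1(x,y)$ and $J_2(x,y)$ have the same profile, and it depends only on $|u|$, $|v|$ and the profiles of $x$ and $y$.
\end{lemma}

\begin{proof}
Lengths and numbers of distinct finite letters add. The stars and the copies of the largest finite letter lie in $u$ or at the displayed $r$, so their positions are read from $x$. An interval that meets $u$ or contains the displayed $r$ has maximum at least $r$, unless it lies inside $u$. Either way, the positions of its maximum are given by the shape of $x$. Any other interval lies inside $v$ or inside the strictly decreasing tail.

In the order $\succ$, the positions coming from $y$ are consecutive, and they are either at the bottom or immediately below the position of $r$. Hence the steps inside $u$ are those of $x$, and the steps inside $v$ are those of $y$. The position of $r$ lies between the last position of $u$ and the first position of $v$ in this order, so there is no step from $u$ to $v$. Finally, $v$ ends with an ascent to $r$, and there is no tail step.
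\end{proof}

\begin{lemma}\label{lem:star}
There is an explicit bijection $\Psi:\A^*\to\B^*$ that preserves the profile.
\end{lemma}

\begin{proof}
We use induction on the length. Let $\Psi$ fix the empty word and the word consisting of one finite letter. By~\eqref{eq:witness}, every other starred word $w$ falls under exactly one of the following cases. In each case we show that $\Psi$ is a bijection between the words of $\A^*$ and of $\B^*$ belonging to that case.

\bigskip
{\tt Case 1:} $w$ has a tail step.

\medskip
Let $i$ be the last step, and delete $w_{i+1}$ to obtain $w'$. Then position $i$ lies in the tail of $w'$, and $w'$ has no step $\geq i$. We recover $w$ by inserting, after position $i$, either a copy of $w'_i$ or a new letter immediately below $w'_i$ in value. Conversely, for any such $w'$ and $i$, either insertion gives a word whose steps are $i$ and the steps of $w'$.

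The inserted letter can only be the last letter of an occurrence, and there it can be replaced by $w_i$. So the insertion does not affect membership in $\A^*$ or $\B^*$. The word $w$ is strictly decreasing from position $i+1$ on. In an interval that contains both $i$ and $i+1$, the inserted letter is a maximum exactly when it is a copy of $w_i$ and $w_i$ is a maximum. The same rule decides whether it is the largest finite letter. Thus the profile of $w$ is determined by that of $w'$, the index $i$, and the kind of insertion. Define $\Psi(w)$ by making the same insertion in $\Psi(w')$.

\bigskip
{\tt Case 2:} $w$ has no tail step and $w=u*z$, where $z$ is the (possibly empty) tail.

\medskip
Put $w'=uz$. For a given $|z|$, the words $w'$ that arise are those whose last $|z|$ positions lie in the tail and contain no step. The deleted star could only be the letter $b$ of an occurrence with $d$ finite, and then $c$ would lie in the tail. So the deletion does not affect membership in $\A^*$ or $\B^*$. The profile of $w$ is determined by $|z|$ and that of $w'$: in an interval containing the new star the maxima are the stars, and the only step with finite top that can change is one from $u$ to $z$, which disappears. Define $\Psi(w)$ by inserting a star before the last $|z|$ letters of $\Psi(w')$.

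\bigskip
{\tt Case 3:} $w\in\mathcal C$.

\medskip
Write $w=J_1(x,y)$ and define $\Psi(w)=J_2(\Psi(x),\Psi(y))$, keeping the lengths of the factors. Both $x$ and $y$ are shorter than $w$, so Lemmas~\ref{lem:join} and~\ref{lem:profile} complete the induction.
\end{proof}

For example, $35142=J_1(2431,1)$ with $|u|=2$. The words $2431$ and $1$ are fixed by $\Psi$, so $\Psi(35142)=J_2(2431,1)=25341$.

\medskip
We turn to $\Phi$. We build words by filling holes, as in the encoding of Fran\c{c}on and Viennot~\cite{FV}. Cutting a permutation into its maximal factors below a threshold is also used in~\cite{ZZY,ZZ}.

\begin{conventions}
Fix $m$ and $X\subseteq[1,m]$, and consider nonempty words $w$ with letters in $[1,m]$. Let $w^{(d)}$ be obtained from $w$ by replacing each maximal factor of letters $\le d$ with a \emph{hole} $\h$. Thus $w^{(m)}=\h$ and $w^{(0)}=w$. \emph{Stage} $d$ is the passage from $w^{(d)}$ to $w^{(d-1)}$. It replaces every hole with a \emph{piece}, that is, a nonempty word in $d$ and $\h$ with no two holes adjacent. A hole \emph{receives} $d$ if its piece is not $\h$. Every sequence of such replacements that leaves no hole after stage $1$ comes from exactly one word.

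Two holes of $w^{(d)}$ are \emph{linked} if $w^{(d)}$ has a letter $b$ between them and a letter $e\in X$ to the right of both, with $e\le b$.
\end{conventions}

\begin{lemma}\label{lem:local}
We have $w\in\A(X)$ if and only if, at each stage $d$, no hole that receives $d$ is linked to a hole on its left. The same holds for $\B(X)$ with ``right'' in place of ``left''.
\end{lemma}

\begin{proof}
Suppose that two holes are linked by $b$ and $e$, and that the right one receives $d$. Any letter $a$ of $w$ lying in the left hole has $a\le d<e\le b$, so $e\in E_1(w)\cap X$. Conversely, let $abce$ be an occurrence of type I with $e\in X$. In $w^{(c)}$ the letters $a$ and $c$ lie in linked holes, and the right one receives $c$. For type II, exchange the roles of the two holes and use $w^{(a)}$.
\end{proof}

The next definition describes the links in the two types by the same data. The labels $\fr$ and $\bl$ stand for ``free'' and ``blocked''.

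\begin{definition}
A \emph{roster} for $w^{(d)}$ is a list $H_1,\ldots,H_s$ of its holes, each labelled $\fr$ or $\bl$, with $H_1$ labelled $\fr$ if $s>0$, such that the following hold.
\begin{enumerate}
\item[(R1)] For $i<j$, the holes $H_i$ and $H_j$ are linked if and only if $H_j$ is labelled $\bl$.
\item[(R2)] For a roster of \emph{type I}, the holes appear from left to right in the order of the list. For a roster of \emph{type II}, the $\bl$-holes appear first, in the reverse order of the list, followed by the $\fr$-holes in the order of the list.
\end{enumerate}
\end{definition}

In either type, the holes that Lemma~\ref{lem:local} allows to receive $d$ are exactly the $\fr$-holes. Indeed, a $\bl$-hole is linked to $H_1$, which is on its left in type I and on its right in type II. An $\fr$-hole is linked only to $\bl$-holes later in the list, and these are on its right in type I and on its left in type II.

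\begin{lemma}\label{lem:roster}
Suppose that $w^{(d)}$ has a roster and that only $\fr$-holes receive $d$. Then $w^{(d-1)}$ has a roster of the same type. In both types its word of labels is obtained from the old one as follows.
\begin{enumerate}
\item[(1)] Replace each $\fr$ with the piece of its hole, writing $\fr$ for $\h$.
\item[(2)] If $d\in X$ and $d$ appears, change every label before the last $d$ to $\bl$.
\item[(3)] Delete all copies of $d$, and change the first label, if there is one, to $\fr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Separating the cases $e>d$ and $e=d$ in the definition, we see that two holes of $w^{(d-1)}$ are linked exactly when one of the following holds: they come from distinct linked holes of $w^{(d)}$, or $d\in X$ and both lie to the left of the last $d$. Call links of the first kind \emph{inherited}.

In the old list, replace each $\fr$-hole with the holes of its piece, in order and labelled $\fr$. The new list satisfies (R2), and it satisfies (R1) for the inherited links. These are all the links unless $d\in X$ and $d$ appears. In that case let $\alpha$ and $\beta$ be the parts of the list before and after the last $d$ in the word produced by (1). This copy of $d$ is also the last one in $w^{(d-1)}$, because the $\fr$-holes appear in the order of the list.

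In type I the holes to the left of it are those of $\alpha$. In type II they are those of $\alpha$ together with the $\bl$-holes of $\beta$. But the $\bl$-holes of $\beta$ already have inherited links to one another and to all of $\alpha$. So in both types the only change is that all holes of $\alpha$ become linked to one another. Label them all $\bl$. Then (R1) holds, in whatever order $\alpha$ is listed. In type I we keep its order. In type II we list the holes of $\alpha$ from right to left; this restores (R2), since they lie between the $\bl$-holes of $\beta$ and the $\fr$-holes of $\beta$.

Finally, neither (R1) nor (R2) is affected by the label of the first hole in the list, so we may make it $\fr$.
\end{proof}

Start from the label word $\fr$. For $d=m,\ldots,1$, choose one piece for each $\fr$ and update the labels by (1)--(3). Call this sequence of choices a \emph{code} if the final label word is empty. By Lemmas~\ref{lem:local} and~\ref{lem:roster}, reading codes with rosters of type I gives a bijection onto the words of $\A(X)$ under consideration. Reading them with rosters of type II gives a bijection onto those of $\B(X)$. Let $\Phi_X$ send each word of $\A(X)$ to the word of $\B(X)$ with the same code.

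Here is an example, with $X=\{3,5,6\}$ and $w=2534716$.
\[
\begin{array}{c|c|c|c}
d&\text{labels}&w^{(d)}&\Phi_X(w)^{(d)}\\ \hline
6&\fr\fr&\h7\h&\h7\h\\
5&\fr\bl&\h7\h6&\h7\h6\\
4&\fr\fr\bl&\h5\h7\h6&\h7\h5\h6\\
3&\fr\fr\bl&\h5\h47\h6&\h7\h5\h46\\
2&\fr\bl&\h5347\h6&\h7\h5346\\
1&\fr&25347\h6&\h725346\\
0& &2534716&1725346
\end{array}
\]
Note that $E_1(w)=\{4\}$ while $E_2(\Phi_X(w))=\emptyset$. This is why Lemma~\ref{lem:cancel} is needed to pass from the maps $\Phi_X$ to $\Phi$.

\begin{lemma}\label{lem:stats}
The word $\Phi_X(w)$ is a rearrangement of $w$, and $\Phi_X$ preserves the statistics that part (b) of the Main Theorem asks $\Phi$ to preserve.
\end{lemma}

\begin{proof}
We read each statistic from the code in a way that does not depend on the type. The number of copies of $d$, of descents with top $d$, of ascents with top $d$, and of factors $dd$ are the numbers of factors $d$, $d\h$, $\h d$ and $dd$ in the pieces of stage $d$.

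A hole at the right end of $w^{(d)}$ has no links, so it is the last $\fr$-hole. Hence $w^{(d-1)}$ ends in a hole exactly when $w^{(d)}$ does and the last piece chosen at stage $d$ ends in a hole. Likewise, $d$ is the value of a right-to-left maximum exactly when $w^{(d)}$ ends in a hole and that piece contains $d$. The least such value is the last letter of $w$. Every other position is a descent, an ascent, or the start of a factor $dd$, so the ascent bottoms are determined too.

Lastly, a permutation has the factor $d\,(d-1)$ exactly when a piece of stage $d$ contains $d\h$ and the piece that next replaces this hole begins with $d-1$. The proof of Lemma~\ref{lem:roster} does not move this hole in the list, since it is not in $\alpha$. So this condition is also read from the code.
\end{proof}

\begin{proof}[Proof of parts (a) and (b) of the Main Theorem]
(a) Replace the letters of $w$ greater than $k$ with stars. The result is in $\A^*$ exactly when $w\in\A([1,k])$, and it is in $\B^*$ exactly when $w\in\B([1,k])$. Apply $\Psi$, write the image using the original set of finite letters, and return the large letters to their positions. By Lemma~\ref{lem:star} this is a bijection $\A([1,k])\to\B([1,k])$.

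If $k$ occurs it is the largest finite letter, so the positions of all letters $\geq k$ are preserved. The maxima of an interval containing a large letter are unchanged, and the profile accounts for all other intervals. The profile also accounts for the steps $i$ with $w_i\le k$. Whether an index $i$ with $w_i>k$ is a step depends only on the large letters and on the first position of the largest finite letter. Finally, apply the remark after Lemma~\ref{lem:cancel}, for each length and set of letters, to fix the common words. This gives $\Psi_k$.

(b) Let $\Phi$ fix the empty word, and work among the rearrangements of one nonempty word, with largest letter $m$. For $T\subseteq[1,m]$ we define a bijection $\{E_1=T\}\to\{E_2=T\}$ by induction on $|T|$. With $X=[1,m]\setminus T$, the map $\Phi_X$ is a bijection $\{E_1\subseteq T\}\to\{E_2\subseteq T\}$. The maps already defined form a bijection $\{E_1\subsetneq T\}\to\{E_2\subsetneq T\}$. Lemma~\ref{lem:cancel} gives the required bijection, and the remark after it lets us fix the words with $E_1=E_2=T$. The union of these maps is $\Phi$. It preserves the stated statistics by Lemma~\ref{lem:stats}.
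\end{proof}

\section{The Major Index}

In this section all words are permutations. The shape determines the descent set, which determines the major index. So it is enough to preserve the shape when $X$ is tame, and to distinguish the distributions of the major index when it is not. Note that if $X$ is tame then so is each $X\cap[3,j]$.

\begin{lemma}\label{lem:tame}
If $X\subseteq[3,k]$ is tame, then there is a bijection $\A_n(X)\to\B_n(X)$ that preserves the shape and the positions of all letters greater than $k$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq[3,n]$ is nonempty and that $k=e=\max X$. The case $X=[3,e]$ is part (a) of the Main Theorem.

Let $X=\{e\}$, and consider the maximal factors of letters smaller than $e$ that lie to the left of $e$. We have $e\notin E_1$ exactly when each of them lies entirely above the next, and $e\notin E_2$ exactly when each lies entirely below the next. Redistribute their letters so as to pass from the first arrangement to the second, keeping the positions and the internal order of each factor. This bijection preserves the shape, the positions of the letters $\geq e$, and the set of letters to the left of $e$.

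For the other two cases we use the following fact, which holds for $j=1,2$:
\begin{equation}\label{eq:consec}
\text{if the leftmost of the letters $e-1$ and $e$ is in $E_j(\pi)$, then so is the other.}
\end{equation}
Indeed, the other letter can replace it at the end of an occurrence. So when $X=\{e-1,e\}$, only the rightmost of these two letters imposes a condition. Apply the bijection just given for that letter; it does not change which of the two is rightmost.

Let $X=[3,e]\setminus\{e-1\}$, with $e\geq5$. First consider the permutations with $e$ to the left of $e-1$. Exchanging these two letters identifies those in $\A_n(X)$ with the permutations in $\A_n([3,e-1])$ that have $e-1$ to the left of $e$, and likewise for $\B$. Exchange the letters, apply $\Psi_{e-1}$, and exchange them back. No letter $\geq e-1$ has moved, and the shape is preserved.

Now consider the permutations with $e-1$ to the left of $e$. By~\eqref{eq:consec}, those in $\A_n(X)$ form the set $\A_n([3,e])\setminus A'$, where $A'\subseteq\A_n([3,e])$ consists of all permutations in $\A_n([3,e-1])$ with $e$ to the left of $e-1$. The same holds for $\B$. Apply Lemma~\ref{lem:cancel} with $f=\Psi_e$ and with $g$ the restriction of $\Psi_{e-1}$ to $A'$.
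\end{proof}

\begin{conventions}
Suppose that $X\subseteq\{3,4,\ldots\}$ is not tame. Let $e\in X$ be least such that $T=X\cap[3,e-2]$ is a nonempty proper subset of $[3,e-2]$. Then $e\geq6$, and both $T$ and $X'=X\cap[3,e-1]$ are tame. Put $n=e+1$, so that $X$ imposes the same conditions on $S_n$ as $X'\cup\{e\}$.

A \emph{punctured interval} is an interval of integers with one interior point removed. Let $I[i,j]$ and $P[i,j]$ be the numbers of intervals and of punctured intervals that are contained in $[i,j]$ and meet $T$. Let $\chi$ be the indicator function of $T$.
\end{conventions}

\begin{lemma}\label{lem:equations}
If $\maj$ is equidistributed on $\A_n(X)$ and $\B_n(X)$, then
\begin{align}
I[3,e-3]&=I[4,e-2],\label{eq:six}\\
I[4,e-3]+I[3,e-4]+P[3,e-3]+\chi(e-2)&=2I[5,e-2]+P[4,e-2]+\chi(3).\label{eq:seven}
\end{align}
\end{lemma}

\begin{proof}
We compare the numbers of permutations of major index $6$, and of major index $7$. A \emph{peak} is a descent immediately preceded by an ascent. A permutation of major index $6$ or $7$ has at most one peak unless its descent set is $\{2,4\}$ or $\{2,5\}$.

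\bigskip
{\tt Case 1:} $\pi$ is not of the form $U\,n\,V\,e\,W$ with $U$ and $V$ nonempty.

\medskip
Here $e$ ends no occurrence. The case is determined by the positions of $e$ and $n$, so Lemma~\ref{lem:tame}, applied to $X'$, shows that it contributes equally to both counts.

\bigskip
{\tt Case 2:} $\pi=U\,n\,V\,e\,W$ with $U$, $V$ and $W$ nonempty.

\medskip
There are peaks at $n$ and at $e$. So $U$ is one letter, $V$ and $W$ are increasing, and $|V|=\maj\pi-5$. The condition $e\notin E_1$ says that $U$ lies above $V$, and $e\notin E_2$ says that it lies below. Assume the relevant condition, delete $n$, and sort $UV$ into increasing order. In either type this is a bijection onto the permutations in $S_e$ whose only descent is $|V|+2$ and has top $e$. It does not change the relevant set $E_j$: both before and after, an occurrence $abcd$ has $a$ in $UV$ and $c,d$ in $W$, and we may take $b=e$. By Lemma~\ref{lem:tame}, applied to $X'$ in $S_e$, the contributions are again equal.

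\bigskip
{\tt Case 3:} $\pi=U\,n\,V\,e$ with $U$ and $V$ nonempty.

\medskip
Again $U$ must lie above $V$ in type I and below $V$ in type II. Then $\pi$ is determined by the internal orders of $U$ and $V$, so the two types have equally many candidates with each descent set. It remains to count the candidates for which $E_j(\pi)$ meets $X$.

Every occurrence of the relevant type lies inside $U$ or inside $V$. That factor then has length at least $4$ and contains a peak, in addition to the peak at $n$. This leaves three possibilities.

First, $\des\pi=\{2,4\}$ and $|U|=1$. Then $V$ consists of letters $a<b$ followed by an increasing word. In type I its letters form $[1,e-2]$, and $E_1=[a+2,b-1]$. In type II they form $[2,e-1]$, and $E_2=[a+1,b-1]$ if $a\geq3$, while $E_2=\emptyset$ if $a=2$. The nonempty sets that arise are the intervals in $[3,e-3]$ and in $[4,e-2]$ respectively, each once. This is the only possibility with major index $6$, so~\eqref{eq:six} follows.

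Second, $\des\pi=\{2,5\}$ and $|U|=4$. Then $U$ is itself the occurrence and $V$ is increasing. This gives one permutation with $E_1=\{e-2\}$ and one with $E_2=\{3\}$.

Third, $\des\pi=\{2,5\}$ and $|U|=1$. Then $V$ consists of letters $a<a'<b$ followed by an increasing word. Put $R=[a+1,b-1]\setminus\{a'\}$. In type I, where $1\le a$ and $b\le e-2$, the set $E_1$ is $R$ without its least element. In type II, where $2\le a$ and $b\le e-1$, we have $E_2=R$ if $a\geq 3$. If $a=2$, then $E_2=[a'+1,b-1]$ when $a'\geq4$, and $E_2=\emptyset$ when $a'=3$. The nonempty sets that arise are therefore as follows.
\[
\begin{array}{c|l|l}
\text{type}&\text{condition}&\text{sets obtained}\\ \hline
\text{I}&a'\le a+2&\text{each interval in $[4,e-3]$, twice}\\
\text{I}&a+3\le a'=b-1&\text{each interval in $[3,e-4]$, once}\\
\text{I}&a+3\le a'<b-1&\text{each punctured interval in $[3,e-3]$, once}\\ \hline
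\text{II}&a=2&\text{each interval in $[5,e-2]$, once}\\
\text{II}&a\geq3,\ a'=a+1&\text{each interval in $[5,e-2]$, once}\\
\text{II}&a\geq3,\ a'=b-1&\text{each interval in $[4,e-3]$, once}\\
\text{II}&a\geq3,\ a+1<a'<b-1&\text{each punctured interval in $[4,e-2]$, once}
\end{array}
\]
Adding the second and third possibilities, and cancelling one term $I[4,e-3]$, gives~\eqref{eq:seven}.
\end{proof}

\begin{proof}[Proof of part (c) of the Main Theorem]
If $X$ is tame, apply Lemma~\ref{lem:tame} to $X\cap[3,n]$. If $X$ is not tame, we show that~\eqref{eq:six} and~\eqref{eq:seven} cannot both hold. Suppose they do, and let $p=\min T$ and $q=\max T$. Subtracting $I[4,e-3]$ from both sides of~\eqref{eq:six} gives $e-2-p=q-3$, that is,
\begin{equation}\label{eq:sym}
p+q=e+1.
\end{equation}
In particular $\chi(3)=\chi(e-2)$, so these terms cancel in~\eqref{eq:seven}.

Suppose that $T=[p,q]$. Since $T\neq[3,e-2]$, Equation~\eqref{eq:sym} gives $4\le p\le q\le e-3$. The reflection $i\mapsto e+1-i$ preserves $T$, so $P[3,e-3]=P[4,e-2]$ and $I[3,e-4]=I[5,e-2]$. Thus~\eqref{eq:seven} becomes $I[4,e-3]=I[3,e-4]$. Subtracting $I[4,e-4]$ gives $q-3=e-3-p$, which contradicts~\eqref{eq:sym}.

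Otherwise $T$ is tame and is not an interval, so $T=[3,q]\setminus\{q-1\}$ with $q\geq5$. By~\eqref{eq:sym} we have $q=e-2$. The only nonempty subset of $[3,e-2]$ that misses $T$ is then $\{e-3\}$. Hence $P[3,e-3]=P[4,e-2]$ and $I[4,e-3]=I[3,e-4]-1$. Now~\eqref{eq:seven} reads $2I[3,e-4]-1=2I[5,e-2]$, which is impossible by parity.
\end{proof}

\end{document}
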